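# Rigid saturated ideals on all successor cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to a huge cardinal, it is consistent with GCH that every successor cardinal, including every successor of a singular cardinal, carries a rigid saturated ideal. The main tool is a collapse whose generic filter can be read off from which ground-model posets have become $\mu$-linked. This coding survives all $\mu$-linked forcing, and hence survives Radin forcing with interleaved collapses.

## 1. Introduction

An ideal $I$ on $P_\kappa\lambda$ is *saturated* if it is proper, normal, fine and $\kappa$-complete, and $\mathcal P(P_\kappa\lambda)/I$ has the $|\lambda|^+$-c.c. It is *rigid* if this quotient has no nontrivial automorphism. Write $\mathrm{RS}(\kappa,\lambda)$ for "there is a rigid saturated ideal on $P_\kappa\lambda$". We allow $\lambda$ to be an ordinal, since only $|\lambda|$ matters. The case $\lambda=\kappa$ gives a rigid normal saturated ideal on $\kappa$.

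### Previous results

Woodin showed that under $\mathrm{MA}_{\omega_1}$ every saturated ideal on $\omega_1$ is rigid (see [1]). Cody and Eskew [1] obtained GCH together with $\mathrm{RS}(\mu^+,\mu^+)$ for a given uncountable regular $\mu$. The strongest results I know are the following two of Eskew [4], each from a huge cardinal.

* **(E1)** GCH is consistent with $\mathrm{RS}(\mu^+,\lambda)$ for all regular $\mu<\lambda$, witnessed by ideals whose quotients have $\mu$-closed dense subsets.
* **(E2)** In a different model, GCH holds and there is a singular $\mu$ of prescribed *uncountable* cofinality such that $\mathrm{RS}(\mu^+,\lambda)$ holds for all regular $\lambda>\mu$.

The rigidity proof in (E2) uses the uncountable cofinality. Neither result covers $\aleph_{\omega+1}$, or the successor of any other singular cardinal of countable cofinality.

Without rigidity, Foreman [7] obtained saturated ideals on all uncountable regular cardinals. Later work strengthens saturation but does not give rigidity. Examples are the centered ideal on $\aleph_{\omega+1}$ in [13] and the dense ideals of [6].

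### New results

**Theorem A.** *If ZFC with a huge cardinal is consistent, then so is ZFC + GCH + "$\mathrm{RS}(\kappa,\lambda)$ holds for every successor cardinal $\kappa$ and every $\lambda$ with $\kappa\le\lambda<\kappa^{+\omega}$". In particular, it is consistent with GCH that every uncountable regular cardinal carries a rigid saturated ideal.*

Call a poset *$\mu$-linked* if it is a union of $\mu$ linked (pairwise compatible) sets. Call it *$\mu$-tame* if, in addition, its Boolean completion is completely generated by at most $\mu$ elements. Theorem A rests on the following strengthening of (E1).

**Theorem B.** *If ZFC with a huge cardinal is consistent, then there is a model $W$ of ZFC + GCH with a supercompact cardinal $\theta$ in which the following hold for all regular $\mu<\lambda$, where $\kappa=\mu^+$.*

1. *There is a rigid saturated ideal on $P_\kappa\lambda$ whose quotient has a $\mu$-closed dense subset, and which generates a rigid saturated ideal in every extension by a $\mu$-tame forcing.*
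2. *If $Q$ is $\mu$-tame, $T$ is $\kappa$-directed closed of size at most $\lambda$, and $T'$ is $\lambda^+$-closed, then $Q\times T\times T'$ forces $\mathrm{RS}(\kappa,\lambda)$.*

It also gives the conclusion of (E2) at countable cofinality and at small cardinals.

**Theorem C.** *For each nonzero limit ordinal $\gamma<\theta$, the model $W$ has a forcing extension satisfying GCH in which $\mathrm{RS}(\kappa,\lambda)$ holds in both of these cases:*

* *$\kappa<\aleph_\gamma$ is a successor cardinal and $\kappa\le\lambda<\kappa^{+\omega}$;*
* *$\kappa$ is $\aleph_{\gamma+1}$ or the successor of a regular cardinal above $\aleph_\gamma$, and $\lambda\ge\kappa$ is regular.*

*For example, GCH is consistent with $\mathrm{RS}(\aleph_{\omega+1},\lambda)$ for all regular $\lambda>\aleph_\omega$.*

I do not obtain a single model with $\mathrm{RS}(\kappa,\lambda)$ for all successor $\kappa$ and *all* regular $\lambda\ge\kappa$.

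The new ingredient is the coding in Lemma 6. The idea of a product whose generic decides which of its own factors are used is Eskew's [4]. Absorbing later collapses into an Easton product is due to Shioya [12]. Carrying saturation through Prikry-type forcing goes back to Foreman [7].

## 2. Preliminaries

Posets are preorders. "$\mu$-closed" and "$\mu$-directed closed" refer to families of size less than $\mu$. We write $P\simeq Q$ when the completions $\mathcal B(P)$ and $\mathcal B(Q)$ are isomorphic. Standard facts about iterations and lifting embeddings are in [3].

Call $P$ *densely $\mu$-closed* if $\mathcal B(P)$ has a $\mu$-closed dense subset. This holds if the separative quotient of $P$ is $\mu$-closed, and in particular if every linked subset of size less than $\mu$ has a lower bound. The property is preserved by two-step iterations.

We use three known results.

**Towers** ([11, Theorem 24.11]; see also [4, §3]). Suppose $j:V\to M$ has critical point $\kappa$, $j(\kappa)=\delta$, and $M^{<\delta}\subseteq M$. The normal measures on $P_\kappa\eta$, for $\kappa\le\eta<\delta$, derived from $j$ form a *$(\kappa,\delta)$-tower* $\mathcal T\subseteq V_\delta$. Its direct limit embedding $j_{\mathcal T}$ has the same three properties, agrees with $j$ on $V_{\kappa+1}$, and satisfies
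$$j_{\mathcal T}(\delta)=\sup j_{\mathcal T}[\delta]<\delta^+.$$
Being such a tower, and the value of $j_{\mathcal T}(X)$ for $X\subseteq V_\kappa$, are first-order over $(V_\delta,\in,\mathcal T)$.

**Absorption** (McAloon; see [6, §2]). Let $\mu$ be regular. Any two $\mu$-closed posets of the same size $\chi>\mu$ that force $|\chi|=\mu$ have isomorphic completions. So if $C$ is such a poset and $P$ is $\mu$-closed with $|P|\le\chi$, then $C\simeq P\times C$.

**Duality** (Foreman [9]; see also [13, §2]). Let $I$ be a saturated ideal on $Z=P_\kappa\lambda$ and let $Q$ be $\kappa$-c.c. The ideal $\bar I$ generated by $I$ after forcing with $Q$ is normal, fine and $\kappa$-complete, and
$$Q*\mathcal P(Z)/\bar I\ \simeq\ \mathcal P(Z)/I*j(Q),$$
where $j$ is the generic ultrapower embedding. Corresponding generics $K*\bar U$ and $U*\hat K$ satisfy $K=j^{-1}[\hat K]$. We regard $\bar I$ as an ideal on the new $P_\kappa\lambda$ concentrating on $Z$.

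**Lemma 1.** *Let $Q$ be $\mu$-linked. Then $|\mathcal B(Q)|\le2^\mu$. If some condition forces that a ground-model poset $L$ is $\mu$-linked, then $L$ is already $\mu$-linked.*

*Proof.* Write $Q=\bigcup_{s<\mu}Q_s$ with each $Q_s$ linked. The map $b\mapsto\{s:\exists q\in Q_s\ q\le b\}$ is injective on $\mathcal B(Q)$.

Suppose $q_0$ forces that $\dot h:L\to\mu$ has linked fibres. For $s,i<\mu$, the sets
$$\{x\in L:\text{some }q\in Q_s\text{ below }q_0\text{ forces }\dot h(x)=i\}$$
are linked and cover $L$. ∎

The next lemma is Magidor's partial master condition argument (see [8]).

**Lemma 2.** *Work in a universe where $\delta$ is regular. Let $j:V_1\to M_1$ be an elementary embedding of inner models with $M_1^{<\delta}\subseteq M_1$, $j(\delta)=\sup j[\delta]$ and $|j(\delta)|=\delta$. Suppose that in $V_1$:*

* *$\delta^{<\delta}=\delta$, and $P$ is a $\delta$-c.c. increasing union of suborders $P_\gamma$ ($\gamma<\delta$) of size less than $\delta$;*
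* *there are order-preserving retractions $p\mapsto p{\restriction}\gamma$ onto $P_\gamma$ with $p\le p{\restriction}\gamma$;*
* *the greatest lower bound $r\wedge p$ exists whenever $r\in P_\gamma$ and $r\le p{\restriction}\gamma$.*

*If $j(P)$ is $\delta$-directed closed in $M_1$ and $H$ is $P$-generic over $V_1$, then, without further forcing, $j$ extends to $V_1[H]\to M_1[\hat H]$. The target remains closed under ${<}\delta$-sequences.*

When $|P|<\delta$, one can take every $P_\gamma$ to be $P$.

*Proof.* List the maximal antichains of $j(P)$ in $M_1$ as $\langle A_\xi:\xi<\delta\rangle$. By the chain condition and continuity at $\delta$, choose increasing $\gamma_\xi<\delta$ with $A_\xi\subseteq j(P_{\gamma_\xi})$. We build a descending sequence of conditions $q_\xi\in j(P_{\gamma_\xi})$, with $q_\xi$ below a member of $A_\xi$ and below all of $j[H\cap P_{\gamma_\xi}]$.

For $\zeta<\xi$ and $p\in H$ we have $q_\zeta\le j(p{\restriction}\gamma_\zeta)$, so $q_\zeta\wedge j(p)$ exists. These meets, for $p\in H\cap P_{\gamma_\xi}$, together with $j[H\cap P_{\gamma_\xi}]$, form a directed set of size less than $\delta$. This set lies in $M_1$. Take a lower bound, extend it below a member of $A_\xi$, and restrict to $j(\gamma_\xi)$ to obtain $q_\xi$.

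The $q_\xi$ generate an $M_1$-generic $\hat H\supseteq j[H]$. Closure persists because $M_1$ contains all ${<}\delta$-sequences of ordinals. ∎

The following is a special case of [4, Lemma 3].

**Lemma 3.** *Let $\delta$ be regular, $|P|<\delta$, and $P'$ be $\delta$-closed. Let $K\times K'$ be $P\times P'$-generic. A rigid $\delta$-c.c. Boolean algebra of size at most $\delta$ in $V[K]$ remains rigid and $\delta$-c.c. in $V[K][K']$.*

*Proof.* Assume the algebra has underlying set contained in $\delta$. Suppose $(p_0,q_0)\in K\times K'$ forces that a function $\dot f$ on $\delta$ lists a $\delta$-antichain. Alternatively, suppose it forces that $\dot f$ lists the values of an automorphism moving a specified element, together with those of its inverse.

In $V$, build a descending sequence $\langle q_\xi:\xi<\delta\rangle$ such that $(p,q_{\xi+1})$ decides $\dot f(\xi)$ for densely many $p\in P$. In $V[K]$, let $f^*(\xi)$ be the value so decided by some $p\in K$.

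Every finite part of $f^*$ is forced to be part of $\dot f$ by a single $(p,q_\xi)$ with $p\in K$ below $p_0$. So $f^*$ gives a $\delta$-antichain, or a nontrivial automorphism, in $V[K]$. ∎

### The ground model

Fix a huge embedding $j_0:V\to M_0$ with critical point $\theta$, and let $\Theta=j_0(\theta)$. Then $V_{\Theta+1}\subseteq M_0$ and $\Theta$ is Mahlo.

The non-Mahlo inaccessibles are stationary in $\theta$. Split them into $\theta$ disjoint stationary sets and apply $j_0$. This gives pairwise disjoint sets $\langle S_\nu:\nu<\Theta\rangle$ of non-Mahlo inaccessibles. Put $S^\delta=\{(\nu,\alpha)\in\delta^2:\alpha\in S_\nu\}$. Write $\kappa\to\delta$ if there is a $(\kappa,\delta)$-tower $\mathcal T$ with $j_{\mathcal T}(S^\kappa)=S^\delta$.

**Lemma 4.** *There is an unbounded set $\Omega\subseteq\Theta$ of measurable cardinals such that:*

* *$\theta\in\Omega=j_0(\Omega\cap\theta)$;*
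* *$S_\nu\cap\delta$ is stationary in $\delta$ whenever $\nu<\delta\in\Omega$;*
* *$\kappa\to\delta$ whenever $\kappa<\delta$ are in $\Omega$.*

*Proof.* "Almost all" refers to the normal measure derived from $j_0$. The tower derived from $j_0$ belongs to $M_0$ and witnesses $\theta\to\Theta$. Hence $\kappa\to\theta$ for almost all $\kappa$. For each such $\kappa$ this also holds in $M_0$, so $\kappa\to\delta$ for almost all $\delta$. Almost all $\delta$ are measurable and satisfy the stationarity requirement.

Take a diagonal intersection and apply $j_0$. The required properties are absolute from $M_0$ to $V$. ∎

The least element of $\Omega$ is supercompact in $V_\Theta$. By Solovay's theorem, $2^\beta=\beta^+$ for every singular limit point $\beta$ of $\Omega$.

## 3. The self-coding collapse

Let $\Gamma$ enumerate the quintuples of ordinals, first by maximum and then lexicographically. In $V$, put
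$$\operatorname{code}(x)=\aleph_{\omega\cdot\Gamma(x)+3}.$$
This map is injective, $\operatorname{code}(x)>\max x$, and inaccessibles are closed under it.

In this section $\mu$ is $\omega$, an inaccessible of $V$, or the successor of a singular cardinal of $V$. Thus $\mu^+$ is not a code. Let $\delta\in\Omega$ be above $\mu$.

We work in an extension $N$ of $V$, by a poset of size at most $\mu$, in which $\mu$ is regular. Such an extension preserves cardinals, inaccessibility and Mahloness above $\mu$, the values $2^\alpha$ for $\alpha\ge\mu$, and stationary subsets of $\delta$.

### Conditions

A *point* is a triple $t=(\nu,\xi,\alpha)$, with *block* $\nu$, *row* $\xi$ and *column* $\alpha$, of one of two kinds:

* a *base point* $(\mu,\xi,\mu)$ with $\xi<\mu$;
* a triple with $\xi<\nu\le\alpha<\delta$, where $\nu>\mu$ is a successor cardinal not of the form $\operatorname{code}(\mu',\dots)$ with $\mu'<\mu$.

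The *values* for $t$ are the ordinals below $2^{|\alpha|}$. Let $X_\gamma$ be the set of points with column below $\gamma$.

Say that $x$ is *bounded at* $\gamma$ if $\sup(x\cap\gamma)<\gamma$. A set of points is a *support* if:

1. its set of blocks is bounded at every inaccessible $\gamma\le\delta$;
2. its set of rows in each block $\nu$ is bounded in $\nu$;
3. its set of columns in each block $\nu$ is bounded at every inaccessible $\gamma\le\delta$ with $\gamma\notin S_\nu$.

Supports are closed under subsets and under unions of fewer than $\mu$ sets. Supports without base points are closed under unions of $\mu$ sets.

Let $E=E(\mu,\delta)$ consist of the functions assigning a value to each point of some support, ordered by reverse inclusion. The definition gives:

> $(*)$ If $\gamma\in(\mu,\delta]$ is inaccessible and $p\in E$ uses no block $\nu$ with $\gamma\in S_\nu$, then $p{\restriction}X_\gamma$ has rank less than $\gamma$.

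When $\gamma$ is Mahlo, this applies to every $p$.

### Guards and the order

Define a finite condition $a_\nu$, the *guard* of block $\nu$, by recursion. For a point $t$, write $a_t$ for the guard of its block. If $\nu=\operatorname{code}(\mu,t,v)$ for a point $t$ and a value $v$ for $t$, put
$$a_\nu=a_t\cup\{(t,v)\}.$$
Otherwise put $a_\nu=\emptyset$. If $s\in\operatorname{dom}a_\nu$, then $a_s\subseteq a_\nu$, and the block and column of $s$ are below $\nu$.

A condition $p$ *cancels* block $\nu$, and all its points, if $p(s)\ne a_\nu(s)$ for some $s\in\operatorname{dom}p\cap\operatorname{dom}a_\nu$. Taking a witness $s$ of least block shows:

> $(\dagger)$ If $p$ cancels $\nu$, this is witnessed by a point that $p$ does not cancel.

Let $R=R(\mu,\delta)$ have the same conditions as $E$, with
$$q\preceq p\iff q(t)=p(t)\text{ for every }t\in\operatorname{dom}p\text{ not cancelled by }q.$$
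Here $q(t)$ is required to be defined.

A set $X$ of points is *closed* if $\operatorname{dom}a_t\subseteq X$ for all $t\in X$. Let $R{\restriction}X$ be the suborder of conditions with domain contained in $X$. Each $X_\gamma$ is closed, and $R{\restriction}X_\kappa=R(\mu,\kappa)$ for $\kappa\in\Omega\cap(\mu,\delta)$.

**Lemma 5.**

(a) *$\preceq$ is a preorder, and the identity is a projection $E\to R$.*

(b) *If $q\preceq a_\nu$, then $q$ does not cancel $\nu$. If $t\in\operatorname{dom}p$ and $v\neq p(t)$, then $a_t\cup\{(t,v)\}$ is incompatible with $p$. If $q\not\preceq p$, then $q\cup a_t\cup\{(t,v)\}$ is a condition for some such $t,v$. In particular, $R$ is separative.*

(c) *$R$ is $\mu$-directed closed.*

(d) *Let $X$ be closed. Restriction is a projection $R\to R{\restriction}X$, and $r\wedge p$ exists whenever $r\in R{\restriction}X$ and $r\preceq p{\restriction}X$. The quotient forcing is densely $\mu$-closed.*

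(e) *$R$ has size $\delta$, is $\delta$-c.c., and forces $\delta=\mu^+$.*

*Proof.* (a) Suppose $q\preceq p$ and $s$ witnesses that $p$ cancels $\nu$. Either $q(s)=p(s)$ or $q$ cancels $s$. In both cases $q$ cancels $\nu$. Transitivity follows.

Let $q^\circ$ be $q$ restricted to the points it does not cancel. By $(\dagger)$, $q^\circ$ and $q$ cancel the same points, so they are equivalent. If $q\preceq p$, then $q^\circ\cup p$ is a condition containing $p$ and is $\preceq q$. Thus the identity is a projection.

(b) The first assertion follows from $(\dagger)$. For the second, a common extension would not cancel $t$, so it would give $t$ both values $v$ and $p(t)$.

For the third, take $t$ witnessing $q\not\preceq p$. Let $v=q(t)$ if this is defined, and otherwise take any value $v\ne p(t)$. Since $q$ does not cancel $t$, the union is a function.

(c) Let $D$ be directed of size less than $\mu$, and let $Y$ be the set of points cancelled by some member of $D$. Let $p^*$ be the union of the members of $D$, restricted to the complement of $Y$. It is a function by directedness.

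If some member of $D$ cancels $\nu$, choose a witness of least block among all members of $D$. That witness is outside $Y$, so $p^*$ cancels $\nu$. Hence $p^*$ is a lower bound for $D$.

(d) Whether $p$ cancels a point of $X$ depends only on $p{\restriction}X$. So restriction preserves order. If $r\preceq p{\restriction}X$, the condition equal to $r$ on $X$ and to $p$ elsewhere is the greatest lower bound of $r$ and $p$.

Let $G_X$ be generic for $R{\restriction}X$. Suppose $\langle p_i:i<\eta\rangle$, with $\eta<\mu$, is descending in the separative order of $\{p:p{\restriction}X\in G_X\}$. The sequence lies in $N$. Choose $r\in G_X$ forcing these facts.

By separativity, $r\preceq p_i{\restriction}X$ for all $i$, and $\langle r\wedge p_i:i<\eta\rangle$ is $\preceq$-descending. Its lower bound from (c) restricts to $r^\circ$ on $X$. It therefore belongs to the quotient.

(e) The size bound follows from $(*)$. Given conditions $\langle p_\gamma:\gamma<\delta\rangle$, apply $(*)$ and Fodor's lemma on the Mahlo cardinals below $\delta$. We obtain $\gamma<\gamma'$ with
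$$p_\gamma{\restriction}X_\gamma=p_{\gamma'}{\restriction}X_{\gamma'}\quad\text{and}\quad\operatorname{dom}p_\gamma\subseteq X_{\gamma'}.$$
Their union is a common extension.

The base and the block $\mu^+$ have empty guards. The base collapses $(\mu^+)^N$ to $\mu$. Column $\alpha$ of block $\mu^+$ adds a surjection from $(\mu^+)^N$ onto $2^{|\alpha|}$. ∎

### The coding

For a block $\nu>\mu$, let $L_\nu\in N$ be the poset of partial functions $[\nu,\delta)\to2$ whose domains are bounded at every inaccessible $\gamma\le\delta$ outside $S_\nu$. It is ordered by reverse inclusion.

**Lemma 6.** *Let $G$ be $R$-generic over $N$. Then $L_\nu$ is $\mu$-linked in $N[G]$ if and only if $a_\nu\in G$.*

*Proof.* Suppose $a_\nu\in G$. By Lemma 5(b), the members of $G$ below $a_\nu$ agree on block $\nu$. Let $f$ be their union on that block.

Given $y\in L_\nu$, any condition can be extended by copying $y$ into an unused row of block $\nu$. By genericity, $y\subseteq f(\nu,\xi,\cdot)$ for some $\xi<\nu$. Thus $L_\nu$ is a union of $\nu$ linked sets, and $|\nu|=\mu$ in $N[G]$.

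Now suppose $a_\nu\notin G$. By density, some $p_0\in G$ cancels $\nu$. The set $X$ of points not cancelled by $p_0$ is closed and misses block $\nu$. Each $q\preceq p_0$ satisfies $q^\circ\subseteq q{\restriction}X$, so $N[G]=N[G\cap R{\restriction}X]$.

Assume that $L_\nu$ is $\mu$-linked in this model. The union of a linked set is a function. So there are functions $F_s:\delta\to2$, for $s<\mu$, such that every member of $L_\nu$ is contained in some $F_s$.

In $N$, choose maximal antichains of $R{\restriction}X$ deciding each $F_s(\alpha)$. By the $\delta$-c.c., for club many $\gamma<\delta$ the antichains for $s<\mu$ and $\alpha<\gamma$ are all contained in
$$R_\gamma=R{\restriction}(X\cap X_\gamma).$$
Choose such a $\gamma\in S_\nu$ above $\nu$. Then $\langle F_s{\restriction}\gamma:s<\mu\rangle\in N[G\cap R_\gamma]$. The sets $S_{\nu'}$ are disjoint and $X$ misses block $\nu$, so $(*)$ gives $|R_\gamma|\le\gamma$. Hence $R_\gamma$ preserves $\gamma^+$.

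Since $\gamma$ is not Mahlo, there is in $N$ a club $x$ in $\gamma$, contained in $[\nu,\gamma)$, with no inaccessible elements. It is bounded at every inaccessible other than $\gamma$. Therefore every function $x\to2$ in $N$ belongs to $L_\nu$ and equals some $F_s{\restriction}x$.

Thus $(2^\gamma)^N$ has size at most $\mu$ in $N[G\cap R_\gamma]$, a contradiction. ∎

**Corollary 7.** *In every extension of $N[G]$ by a $\mu$-linked forcing, $G$ is the only filter that is $R$-generic over $N$.*

*Proof.* Suppose $G'$ is another, and take $p\in G\setminus G'$. By Lemma 5(b) and density, $G'$ contains some $a_t\cup\{(t,v)\}$ incompatible with $p$. This condition is $a_\nu$ for $\nu=\operatorname{code}(\mu,t,v)$.

By Lemma 6, $L_\nu$ is $\mu$-linked in $N[G']$, hence in the whole extension, but not in $N[G]$. This contradicts Lemma 1. ∎

## 4. The model $W$

Let $\langle\alpha_i:i<\Theta\rangle$ enumerate the closure of $\{\omega\}\cup\Omega$ in $\Theta$. Put $\mu_i=\alpha_i$ if $\alpha_i$ is regular, and $\mu_i=\alpha_i^+$ otherwise. Thus $\mu_{i+1}=\alpha_{i+1}\in\Omega$.

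Define an iteration $\langle\mathbb P_i:i\le\Theta\rangle$, with generics $G_i$. Stage $i$ forces with $R(\mu_i,\mu_{i+1})$ as defined in $V[G_i]$. Take direct limits at $\Theta$ and at limit $i$ with $\alpha_i$ regular, and inverse limits elsewhere. Use names of rank below $\mu_{i+1}$ at stage $i$.

By induction,

* $|\mathbb P_i|\le\mu_i$;
* $\mu_i$ is regular in $V[G_i]$;
* every tail $\mathbb P_k/G_i$ is $\mu_i$-directed closed.

The size bound at singular limits uses $2^{\alpha_i}=\alpha_i^+$. Tail closure follows as usual from Lemma 5(c), since later direct limits occur only at inaccessibles above $\mu_i$. For regularity at a limit $i$, a smaller cofinality for $\mu_i$ would lie below some $\mu_k$ with $k<i$. This is impossible, since $\mathbb P_k$ has size less than $\mu_i$ and $\mathbb P_i/G_k$ is $\mu_k$-closed.

The iteration is $\Theta$-c.c., since $\Theta$ is Mahlo, and it keeps $\Theta$ inaccessible. Let $W=V_\Theta[G_\Theta]$. Its regular cardinals are the $\mu_i$, and $\mu_i^+=\mu_{i+1}$.

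Counting $\mathbb P_{i+1}$-names gives $2^{\mu_i}=\mu_{i+1}$ in $W$. For singular $\alpha_i$, all subsets of $\alpha_i$ lie in $V[G_i]$, and stage $i$ collapses their number to $\mu_i$. So $W\models\mathrm{ZFC}+\mathrm{GCH}$.

**Lemma 8.** *$\theta$ is supercompact in $W$.*

*Proof.* Let $j:V\to M$ be the embedding of the tower derived from $j_0$. It sends $\Omega\cap\theta$ to $\Omega$ and $S^\theta$ to $S^\Theta$, so $j(\mathbb P_\theta)=\mathbb P_\Theta$. It lifts to $V[G_\theta]\to M[G_\Theta]$. By the chain condition, the target is closed under ${<}\Theta$-sequences in $V[G_\Theta]$.

Apply Lemma 2 with $\delta=\Theta$ to the $\theta$-directed closed poset $\mathbb P_\Theta/G_\theta$ and its initial segments. This extends $j$ to $V[G_\Theta]$ without further forcing. The derived measures on $P_\theta\eta$, for $\eta<\Theta$, belong to $W$. ∎

## 5. The ideals

Fix $i<k<\Theta$, and put
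$$\mu=\mu_i,\quad\kappa=\mu_{i+1},\quad\lambda=\mu_k,\quad\delta=\mu_{k+1},$$
$$N=V[G_i],\quad N_1=V[G_k],\quad N_2=V[G_{k+1}].$$

**Lemma 9.** *Let $T\in N_2$ be $\kappa$-directed closed of size at most $\lambda$, and let $W_1$ be a $T$-generic extension of $N_2$. In $W_1$ there is a saturated ideal $I$ on $Z=P_\kappa\lambda$ such that:*

(a) *$\mathcal P(Z)/I$ has a $\mu$-closed dense subset;*

(b) *each $W_1$-generic $U\subseteq\mathcal P(Z)/I$ is the only such generic in every $\mu$-linked forcing extension of $W_1[U]$.*

*Proof.* Over $N$, the model $W_1$ is obtained by forcing with
$$P=R(\mu,\kappa)*\dot J*\dot R(\lambda,\delta)*\dot T,$$
where $J=\mathbb P_k/G_{i+1}$, possibly trivial. Choose $\dot T$ so that its stated properties are forced. Let $g$ be the generic for the first factor.

**Step 1: absorbing $P$ into $R=R(\mu,\delta)^N$.**

Let $Y'$ be the set of non-base points of $R(\lambda,\delta)$. These are points of $R$ and have empty guards there, because $\mu<\lambda$. Put $E'=R{\restriction}Y'$.

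Let $Y$ be the union of $X_\kappa$, the two columns $\lambda$ and $\lambda+1$ of block $(\mu^+)^N$, and $Y'$. It is closed, and
$$R{\restriction}Y\cong R(\mu,\kappa)\times C\times C\times E',\qquad C=\operatorname{Col}(\mu^+,2^\lambda)^N.$$
Let $E_0=\operatorname{Col}(\lambda,2^\lambda)^{N_1}$ be the base of $R(\lambda,\delta)$. In $N[g]$, absorption gives
$$C\simeq(J*\dot E_0)\times C.\tag{1}$$

Next, $N_1$ is an extension of $N$ by a poset $P'$ of size at most $\lambda$. For $t\in Y'$, its number of values $\chi_t$ satisfies $\chi_t^\lambda=\chi_t$. So in $N$ we can list, up to equivalence, all $P'$-names for values for $t$ as $\langle\tau^t_v:v<\chi_t\rangle$. In $N_1$, define
$$e:E'\to E(\lambda,\delta){\restriction}Y'$$
by letting $e(p)(t)$ be the interpretation of $\tau^t_{p(t)}$.

We check that $e$ is a projection. Let $\dot x$ name a support contained in $Y'$. For each $r\in P'$, the set $\{t:r\Vdash t\in\dot x\}$ is a support in $N$. The union of these at most $\lambda$ sets is a support. So every support in $N_1$ contained in $Y'$ is covered by one in $N$.

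Given $q\supseteq e(p)$, extend $q$ to such a ground-model domain and choose a name $\dot q$ for the result. Extend $p$ by assigning to each new point $t$ an index for $\dot q(t)$. The resulting $p'\in E'$ satisfies $e(p')\supseteq q$.

By Lemma 5(a), $(b,p)\mapsto b\cup e(p)$ is a projection to $R(\lambda,\delta)$. Hence in $N_1$,
$$E_0\times E'\simeq R(\lambda,\delta)*\dot D,\tag{2}$$
where $D$ consists of the pairs whose image is in the generic filter.

Finally, in $N_2$ the second copy of $C$ is $\mu$-closed, has size $\lambda$, and collapses $\lambda$ to $\mu$. So
$$C\simeq T\times C.\tag{3}$$

Combining (1)–(3) gives
$$R\simeq P*\dot F,\tag{4}$$
by an isomorphism that is the identity on $R(\mu,\kappa)$. Here $F$ is $D\times C\times C$ followed by the quotient of $R$ over $R{\restriction}Y$.

The forcing $F$ is densely $\mu$-closed in $W_1$. Indeed, $P$ adds no ${<}\mu$-sequences, so a linked subset of $D\times C\times C$ of size less than $\mu$ has a coordinatewise union that is a condition in $E_0\times E'\times C\times C$. Its image under the projection in (2) is the greatest lower bound of a family, lying in $N_1$, of members of the generic filter. By separativity that image is in the filter. So the union belongs to $D\times C\times C$. Lemma 5(d) handles the last factor of $F$.

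Let $\mathbb B=\mathcal B(F)$. By (4), $\mathbb B$ is $\delta$-c.c. in $W_1$, where $\delta=|\lambda|^+$.

**Step 2: lifting the embedding.**

Force with $\mathbb B$ over $W_1$. By (4), the extension is $N[\hat g]$ for an $R$-generic $\hat g\supseteq g$.

Let $j:V\to M$ witness $\kappa\to\delta$. It lifts through the small forcing $\mathbb P_i$. Since $j(S^\kappa)=S^\delta$ and $V_\delta\subseteq M$, we have $j(R(\mu,\kappa))=R$. Thus $j$ lifts to
$$N[g]\to M[G_i][\hat g],\qquad j(g)=\hat g.$$
By the $\delta$-c.c., the target is closed under ${<}\delta$-sequences in $N[\hat g]$.

The posets $J$, $R(\lambda,\delta)$ and $T$ are $\kappa$-directed closed, so their images are $\delta$-directed closed. Apply Lemma 2 to each in turn. For $R(\lambda,\delta)$, use the restrictions to the sets $X_\gamma$ and Lemma 5(d). We obtain an extension of $j$ to $W_1$, definable in $N[\hat g]$. Fix a $\mathbb B$-name for it.

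**Step 3: the ideal.**

In $W_1$, define a Boolean homomorphism $h:\mathcal P(Z)\to\mathbb B$ by
$$h(X)=\|\,j[\lambda]\in j(X)\,\|.$$
Its kernel $I$ is proper, fine and $\kappa$-complete. The map $h$ sends diagonal unions to suprema. So $I$ is normal, and the range of $h$ is closed under suprema of size at most $|\lambda|$.

Let $r\in R$. In $W_1$, choose a surjection $\sigma:\lambda\to\operatorname{trcl}(\{r\})$ with $\sigma(0)=r$. Put $\alpha\mathrel\varepsilon\beta$ if and only if $\sigma(\alpha)\in\sigma(\beta)$. For $z\in Z$ containing $0$, let $f_r(z)$ be the image of $0$ under the Mostowski collapse of $(z,\varepsilon)$.

Then $j(f_r)(j[\lambda])=r$, and therefore
$$h(\{z:f_r(z)\in g\})=\|r\in\hat g\|.$$
The nonzero values of this form are dense in $\mathbb B$. By the $\delta$-c.c., $h$ is onto. Thus $\mathcal P(Z)/I\cong\mathbb B$, which proves saturation and (a).

Distinct generics $U$ correspond to distinct $R$-generics $\hat g$ over $N$, and $W_1[U]=N[\hat g]$. So (b) follows from Corollary 7. ∎

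**Proof of Theorem B.** Let $Q,T,T'\in W$ be as in part 2, and replace $Q$ by its completion. By Lemma 1, $|Q|\le\kappa$. The tail $\mathbb P_\Theta/G_{k+1}$ adds no $\lambda$-sequences. We may therefore assume that $Q,T\in N_2$ and have the same properties there.

Form $W_1$ and $I$ as in Lemma 9. Since $T$ adds no $\mu$-sequences and antichains of $Q$ have size at most $\mu$, the algebra $Q$ remains complete and $\mu$-tame in $W_1$. Let $K$ be $Q$-generic over $W_1$.

For the generic ultrapower embedding $j$ of $I$, the poset $j(Q)$ is $\mu$-linked, because $\operatorname{crit}j=\kappa>\mu$. Hence $\mathcal P(Z)/I*j(Q)$ is $\delta$-c.c. By duality, $\bar I$ is saturated in $W_1[K]$.

Suppose its quotient has a nontrivial automorphism. Then some generic extension $W_1[K][\bar U]$ contains a second generic $\bar U'\ne\bar U$. Let $U*\hat K$ and $U'*\hat K'$ correspond by duality to $K*\bar U$ and $K*\bar U'$.

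The extension is $W_1[U][\hat K]$, a $\mu$-linked extension of $W_1[U]$. By Lemma 9(b), $U'=U$. So both pairs use the same ultrapower embedding $j$.

Let $\langle b_s:s<\mu\rangle$ completely generate $Q$. In the ultrapower, $\langle j(b_s):s<\mu\rangle$ completely generates $j(Q)$. The filters $\hat K$ and $\hat K'$ agree on these elements, since both pull back to $K$. Generic ultrafilters respect complements and the suprema of the ultrapower. By induction on the generation of $j(Q)$, we get $\hat K=\hat K'$. Thus $\bar U=\bar U'$, a contradiction.

Counting names in $W_1[K]$ gives $|P_\kappa\lambda|=|\lambda|$ and $2^{|\lambda|}=\delta$. So the quotient has size at most $\delta$.

The remaining forcing, $(\mathbb P_\Theta/G_{k+1})*\dot T'$, is $\delta$-closed in $N_2$, while $|Q\times T|<\delta$. By Easton's lemma it adds no $\lambda$-sequences over $W_1[K]$. Therefore $\bar I$ remains normal, fine and $\kappa$-complete, with the same quotient. Lemma 3 preserves its saturation and rigidity. This proves part 2.

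For part 1, take $T$ and $T'$ trivial. The ideal $I$ does not depend on $Q$, and its $\mu$-closed dense subset remains $\mu$-closed in $W$. Lemma 8 supplies the supercompact cardinal. ∎

## 6. Radin forcing with collapses

Work in $W$. The forcing below is a version of Radin forcing with interleaved collapses, as in [2] and [5]. The arguments follow the usual pattern (see [10]). I include them because we need this precise form, and because tameness must be checked.

### Nodes

We define *nodes* $w$, each with an inaccessible $\rho_w$, by recursion on $\rho_w$. Let $\mathcal N_\rho\subseteq V_\rho$ be the set of nodes $v$ with $\rho_v<\rho$.

A *guide* at $\rho$ is a set $\mathcal F\subseteq\prod_{v\in\mathcal N_\rho}\operatorname{Col}(\rho_v^+,\rho)$ such that:

* **(G1)** For any family of at most $\rho$ members $H_i$ of $\mathcal F$, there is $H\in\mathcal F$ such that, for each $i$, $H(v)\supseteq H_i(v)$ whenever $\rho_v$ is sufficiently large.
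* **(G2)** For any dense open sets $D_v\subseteq\operatorname{Col}(\rho_v^+,\rho)$, some $H\in\mathcal F$ satisfies $H(v)\in D_v$ for all $v$.

A node at $\rho$ is a triple $w=(\rho,\mathcal F_w,\langle U_\tau:\tau<\ell_w\rangle)$. Here $\mathcal F_w$ is a guide, $\ell_w<\rho^{++}$, and each $U_\tau$ is a $\rho$-complete ultrafilter on $\mathcal N_\rho$ with
$$[\mathrm{id}]_{U_\tau}=w{\restriction}\tau:=(\rho,\mathcal F_w,\langle U_\sigma:\sigma<\tau\rangle).$$

A subset of $\mathcal N_\rho$ is *$w$-large* if it belongs to every $U_\tau$. When $\ell_w=0$, all subsets are large. Write $A{\restriction}v$ and $H{\restriction}v$ for restrictions to $\mathcal N_{\rho_v}$.

By Łoś's theorem, tails are large, and large sets are closed under the diagonal intersections $\{v:\forall s\in V_{\rho_v}\ v\in A_s\}$. Moreover:

> **(Reflection)** If $A$ is $w$-large and $H\in\mathcal F_w$, then for a $w$-large set of $v$, the set $A{\restriction}v$ is $v$-large and $H{\restriction}v\in\mathcal F_v$.

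**Lemma 10.** *There is a node $u$ at $\theta$, of some length $\tau+1$, such that $u$ and $u{\restriction}\tau$ have the same large sets.*

*Proof.* By GCH there are $\theta^+$ instances of (G2). Build $\langle H_\zeta:\zeta<\theta^+\rangle$, increasing under pointwise inclusion modulo bounded sets, meeting one instance at each successor step.

At a limit $\zeta$, fix an increasing cofinal sequence $\langle\zeta_i:i<\operatorname{cf}\zeta\rangle$. Let $H_\zeta(v)$ be the union of the longest $\subseteq$-increasing initial segment of
$$\langle H_{\zeta_i}(v):i<\min(\rho_v,\operatorname{cf}\zeta)\rangle.$$
For each fixed $i$, this segment includes $i$ once $\rho_v$ is large enough. The $H_\zeta$ form a guide.

Let $j:W\to M$ witness $\theta^+$-supercompactness, so that $H(\theta^{++})\subseteq M$. Starting with this guide, define for $\tau<\theta^{++}$
$$U_\tau=\{X\subseteq\mathcal N_\theta:u{\restriction}\tau\in j(X)\}.$$
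Inductively $u{\restriction}\tau$ is a node, also in $M$, so $U_\tau$ is an ultrafilter.

The factor map from its ultrapower to $M$ fixes all ordinals up to and including $\theta^+$. It therefore fixes the ultrapower's $H(\theta^{++})$ pointwise. That set contains $[\mathrm{id}]$, whose image is $u{\restriction}\tau$. Hence $[\mathrm{id}]=u{\restriction}\tau$.

The filters $\bigcap_{\sigma<\tau}U_\sigma$ decrease and have size at most $\theta^+$, so they stabilize before $\theta^{++}$. ∎

### The forcing

Let $\alpha<\rho_w$ be an infinite cardinal. A condition in $\mathbb R(\alpha,w)$ is a finite sequence of *entries*
$$\langle(c_m,A_m,H_m,w_m):m\le n\rangle$$
with $w_n=w$. Writing $\beta_0=\alpha$ and $\beta_{m+1}=\rho_{w_m}$, we require:

* $\beta_0<\dots<\beta_{n+1}$ and $c_m\in\operatorname{Col}(\beta_m^+,\beta_{m+1})$;
* $A_m$ is $w_m$-large and $H_m\in\mathcal F_{w_m}$;
* $(\beta_m,c_m)\in V_{\rho_v}$ for all $v\in A_m$.

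When writing a condition, we tacitly discard from each $A_m$ the bounded part violating the last requirement.

A condition $q$ extends this condition if it contains all its nodes and, for each $m$:

* the collapse of $q$ starting at $\beta_m$ contains $c_m$;
* each node $v$ of $q$ with $\beta_m<\rho_v<\beta_{m+1}$ lies in $A_m$, and the collapse starting at $\rho_v$ contains $H_m(v)$;
* each entry $(c,A,H,v)$ of $q$ with $\beta_m<\rho_v\le\beta_{m+1}$ has $A\subseteq A_m$ and $H(x)\supseteq H_m(x)$ for all $x\in A$.

By reflection, for a $w_m$-large set of $v$ we can *insert* $v$. This replaces the $m$-th entry by the two entries
$$(c_m,A_m{\restriction}v,H_m{\restriction}v,v),\quad(H_m(v),A_m,H_m,w_m).$$
Below a condition containing a node $v\ne w$, the forcing is the product of the corresponding cones in $\mathbb R(\alpha,v)$ and $\mathbb R(\rho_v,w)$.

The *stem* $s\in V_{\rho_w}$ of a condition is obtained by deleting $A_n,H_n,w$. We write the condition as $s^\frown(A_n,H_n)$, and write $s<v$ for $(\alpha,s)\in V_{\rho_v}$. By (G1), conditions with the same stem are compatible. Using (G1) and diagonal intersection gives:

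> **(Diagonalization)** Given at most $\rho_w$ conditions $s^\frown(A_i,H_i)$, with fewer than $\rho_w$ for each stem, there is one pair $(A,H)$ such that $s^\frown(A,H)\le s^\frown(A_i,H_i)$ for all of them.

**Lemma 11.** *Every condition has an extension that decides a given sentence $\varphi$ and adds no node in its last interval $(\beta_n,\rho_w)$.*

*Proof.* If $\ell_w=0$, first shrink $A_n$ to $\emptyset$. Assume $\ell_w>0$, and let $s_0$ be the stem of the given condition.

For $\psi\in\{\varphi,\neg\varphi\}$, call a stem *$\psi$-good* if some condition with that stem forces $\psi$. By diagonalization, choose $(A^1,H^1)$ so that $s_0{}^\frown(A^1,H^1)$ extends the given condition and $s^\frown(A^1,H^1)\Vdash\psi$ whenever $s$ is $\psi$-good.

For $s<v$, let $O(v,s,\psi)$ be the open set of $d\in\operatorname{Col}(\rho_v^+,\rho_w)$ such that $s^\frown(B,h,v)^\frown d$ is a $\psi$-good stem for some $B,h$. For fixed $v$ there are at most $\rho_v$ such sets.

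Use closure of the collapse, (G2) and (G1) to choose $H^2\in\mathcal F_w$ with the following property on a tail of $v$. We have $H^2(v)\supseteq H^1(v)$, and $H^2(v)$ belongs to every $O(v,s,\psi)$ in which it has an extension. Put
$$X(s,\psi)=\{v>s:H^2(v)\in O(v,s,\psi)\}.$$

*Claim. If $X(s,\psi)\in U_\tau$ for some $\tau$, then $s$ is $\psi$-good.*

Choose witnesses $B_v,h_v$ for $v\in X(s,\psi)$. Let $B,h$ be the objects they represent modulo $U_\tau$. Then $B$ is $(w{\restriction}\tau)$-large and $h\in\mathcal F_w$. By Łoś's theorem,
$$\begin{aligned}
Y&=\{v\in X(s,\psi):B_v=B{\restriction}v,\ h_v=h{\restriction}v\}\in U_\tau,\\
B'&=\{v\in B:B{\restriction}v\text{ is }v\text{-large}\}\in U_\sigma\quad(\sigma<\tau),\\
Y'&=\{v:Y{\restriction}v\text{ belongs to some measure of }v\}\in U_\sigma\quad(\sigma>\tau).
\end{aligned}$$
Choose $H\in\mathcal F_w$ and a large $A\subseteq A^1\cap(B'\cup Y\cup Y')$ such that $H$ extends $h$, $H^1$ and $H^2$ pointwise on $A$. We show that $s^\frown(A,H)\Vdash\psi$.

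Let $q$ extend this condition. Among the nodes of $q$ in the last interval, followed by $w$, let $v'$ be the first outside $B'$. If $v'\in Y$, put $v=v'$. Otherwise $v'\in Y'$ or $v'=w$, so we can insert a node $v\in Y$ immediately before $v'$.

All earlier nodes in that interval lie in $B'$. We may therefore intersect their large sets, and that of $v$, with $B$. The resulting extension of $q$ also extends
$$s^\frown(B_v,h_v,v)^\frown H^2(v)^\frown(A^1,H^1),$$
which forces $\psi$. This proves the claim.

By the claim and diagonal intersection, there is a large $A^2\subseteq A^1$, contained in the tail chosen above, such that $A^2\cap X(s,\psi)\ne\emptyset$ only if $s$ is $\psi$-good.

Take $q\le s_0{}^\frown(A^2,H^2)$ forcing some $\psi$, with as few nodes as possible in the last interval. Suppose there is such a node, and write the stem of $q$ as $s^\frown(B,h,v)^\frown d$.

Then $d\supseteq H^2(v)$ and $d\in O(v,s,\psi)$, so $v\in A^2\cap X(s,\psi)$. Hence $s$ is $\psi$-good. The condition $s^\frown(A^2,H^2)$ contradicts the minimality of $q$. ∎

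**Lemma 12.**

(a) *$\mathbb R(\alpha,w)$ is $\rho_w$-tame and has size at most $\rho_w^+$.*

(b) *$\mathbb R(\alpha,w)$ adds no subsets of $\alpha$.*

(c) *For $u$ as in Lemma 10, $\mathbb R(\omega,u)$ keeps $\theta$ regular.*

*Proof.* (a) The stems witness linkedness, and GCH gives the size. If $\ell_w=0$, the conditions with $A_n=\emptyset$ are dense and form at most $\rho_w$ equivalence classes, which suffices.

Suppose $\ell_w>0$. Let $b_s$ be the supremum of the conditions with stem $s$. Given incompatible $p,q$, extend $p$ by inserting a final node $v$ above the stem of $q$. Let $s$ be its new stem.

We claim that $b_s\wedge q=0$. Otherwise, some $r$ extends both $q$ and a condition with stem $s$. Cut $r$ after $v$, keeping its collapse starting at $\rho_v$. Finish with a pair $(A,H)$ stronger than the last pairs of both $p$ and $q$. The result extends both $p$ and $q$, a contradiction.

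Thus $\neg q=\bigvee\{b_s:b_s\wedge q=0\}$ for every $q$. So the $b_s$ completely generate the algebra.

(b) Induct on $\rho_w$. Let $p$ force $\dot x\subseteq\alpha$. By (G1), the extensions of the last entry of $p$ that add no nodes form a $\beta_n^+$-closed order. If $n=0$, use Lemma 11 repeatedly to decide all of $\dot x$.

If $n>0$, consider a sentence "$\xi\in\dot x$". Using Lemma 11, build an antichain of lower parts in $\mathbb R(\alpha,w_{n-1})$ and a descending sequence of last entries, so that each pair decides the sentence. Continue until the antichain is maximal below the lower part of $p$. By (a), this takes fewer than $\beta_n^+$ steps, so the last entries have a lower bound.

Repeat for all $\xi<\alpha$. The resulting condition forces $\dot x$ into the extension by $\mathbb R(\alpha,w_{n-1})$, and the induction hypothesis applies.

(c) Let $\dot f$ name a function $\gamma\to\theta$ with $\gamma<\theta$, and let $p$ have stem $s_0$. For $\xi<\gamma$, let $D_\xi$ be the set of stems of conditions deciding $\dot f(\xi)$.

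Diagonalize to get $(A,H)$ such that $s_0{}^\frown(A,H)\le p$ and $s^\frown(A,H)$ decides $\dot f(\xi)$ whenever $s\in D_\xi$. Each set $\{s^\frown(A,H):s\in D_\xi\}$ is predense.

The posets $\mathbb R(\omega,u)$ and $\mathbb R(\omega,u{\restriction}\tau)$ differ only in the name of the top node. By Łoś's theorem, for $U_\tau$-almost every $v$, each set
$$\{s^\frown(A{\restriction}v,H{\restriction}v):s\in D_\xi,\ s<v\}$$
is predense in $\mathbb R(\omega,v)$.

Insert such a $v$ into $s_0{}^\frown(A,H)$. The result forces that, for every $\xi$, the generic contains $s^\frown(A,H)$ for some $s\in D_\xi\cap V_{\rho_v}$. So it forces the range of $\dot f$ into a ground-model set of size less than $\theta$. ∎

## 7. Proofs of Theorems A and C

Let $K$ be $\mathbb R(\omega,u)$-generic over $W$. Let $\mathcal C$ consist of $\omega$ and all $\rho_v<\theta$ for nodes $v$ occurring in $K$.

By density, $\mathcal C$ is unbounded in $\theta$. It is also closed: if $\beta\notin\mathcal C$, some condition in $K$ has $\beta$ inside an interval whose large set lies entirely above $\beta$.

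Let $\xi_0<\dots<\xi_{n+1}$ be consecutive elements of $\mathcal C$. Nodes of positive length give limit points of $\mathcal C$, so the nodes at $\xi_1,\dots,\xi_{n+1}$ have length zero. Some condition in $K$ contains these points and has empty large sets at these nodes. Below it, the forcing is a cone in
$$Q\times\prod_{m\le n}\operatorname{Col}(\xi_m^+,\xi_{m+1})\times\mathbb R(\xi_{n+1},u).\tag{5}$$
Here $Q=\mathbb R(\omega,v)$ for the node $v$ at $\xi_0$, and $Q$ is trivial if $\xi_0=\omega$. All factors are computed in $W$.

The product of all but the last factor has size at most $\xi_{n+1}$. Its names for subsets of $\xi_{n+1}$ are therefore coded by subsets of $\xi_{n+1}$. By Lemma 12(b), the last factor adds no subsets of $\xi_{n+1}$ over the extension by the others.

Taking $n=0$ and using Easton's lemma, every subset of $\xi_0$ in $W[K]$ lies in the extension by $Q$. By Lemma 12(a), $(\xi_0^+)^W$ is preserved and equals $2^{|\xi_0|}$. The next point $\xi_1$ is collapsed to $(\xi_0^+)^W$.

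Hence the uncountable cardinals below $\theta$ are the limit points of $\mathcal C$ and the cardinals $(\xi^+)^W$ for $\xi\in\mathcal C$, and GCH holds below $\theta$. By Lemma 12(c), $\theta$ is inaccessible in $W[K]$.

**Proof of Theorem A.** Let $\kappa<\theta$ be a successor cardinal of $W[K]$. Then $\kappa=(\xi_0^+)^W$ for some $\xi_0\in\mathcal C$, and $\xi_0$ is regular in $W$.

Fix $n\ge1$ and use (5). Apply Theorem B(2) with $\mu=\xi_0$, $\lambda=\xi_n$, the $\xi_0$-tame poset $Q$, and
$$T=\prod_{m<n}\operatorname{Col}(\xi_m^+,\xi_{m+1}),\qquad T'=\operatorname{Col}(\xi_n^+,\xi_{n+1}).$$
In the extension by $Q\times T\times T'$ there is a rigid saturated ideal on $P_\kappa\xi_n$, and $\mathcal P(P_\kappa\xi_n)$ has size at most $|\xi_{n+1}|$. The last factor in (5) adds no subsets of $\xi_{n+1}$. So the ideal remains rigid and saturated in $W[K]$.

In $W[K]$ we have $|\xi_n|=\kappa^{+(n-1)}$. Therefore $V_\theta^{W[K]}$ is the required model. Cutting it at its least inaccessible, if it has one, makes every uncountable regular cardinal a successor. ∎

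**Proof of Theorem C.** Let $\rho=\aleph_\gamma^{W[K]}$. This is a limit point of $\mathcal C$. Let $v$ be its node, and let $K_v$ be the induced generic for $Q=\mathbb R(\omega,v)$.

The models $W[K_v]$ and $W[K]$ have the same subsets of $\rho$. So in $W[K_v]$ we have $\rho=\aleph_\gamma$, and GCH and the conclusion of Theorem A hold below $\rho$.

The poset $Q$ is $\rho^+$-c.c. of size at most $\rho^+$. It therefore preserves GCH from $\rho$ on, and all cofinalities above $\rho$. It is also $\mu$-tame for every $\mu\ge\rho$. Theorem B(1), applied to each $W$-regular $\mu\ge\rho$, including $\mu=\rho$, gives the remaining cases. ∎

## References

1. B. Cody and M. Eskew, *Rigid ideals*, arXiv:1606.00040.
2. J. Cummings, *A model in which GCH holds at successors but fails at limits*, Trans. Amer. Math. Soc. 329 (1992).
3. J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
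4. M. Eskew, *More rigid ideals*, arXiv:1901.02075.
5. M. Eskew and Y. Hayut, *On the consistency of local and global versions of Chang's Conjecture*, arXiv:1607.04904.
6. M. Eskew and Y. Hayut, *Dense ideals*, arXiv:2410.14359.
7. M. Foreman, *More saturated ideals*, in Cabal Seminar 79–81, Lecture Notes in Math. 1019, Springer, 1983.
8. M. Foreman, *Ideals and generic elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
9. M. Foreman, *Calculating quotient algebras of generic embeddings*, Israel J. Math. 193 (2013).
10. M. Gitik, *Prikry-type forcings*, in Handbook of Set Theory, Springer, 2010.
11. A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
12. M. Shioya, *The Easton collapse and a saturated filter*, RIMS Kôkyûroku 1754 (2011).
13. K. Tsukuura, *Prikry-type forcings after collapsing a huge cardinal*, arXiv:2207.04665.
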